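\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Weak--strong uniqueness for the harmonic map flow]{A sharp threshold for weak--strong uniqueness in the harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak solutions of the harmonic map heat flow on $\R^n$ which satisfy the energy inequality. For every closed target, we prove that they are unique for a short time if the initial map is in $VMO$ and has gradient in $L^2\cap L^p$ for some $p>2$. We then show that this fails for $p=2$ in every dimension $n\ge3$. There is a continuous map into $S^2$, with arbitrarily small oscillation and energy, from which start both a smooth solution and a singular solution satisfying the energy inequality.
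\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $n\ge2$ and let $N\subset\R^L$ be a smooth closed submanifold with second fundamental form $A$. The harmonic map heat flow for $u:\R^n\times[0,T)\to N$ is
\begin{equation}
\partial_tu-\Delta u=A(u)(\nabla u,\nabla u),\qquad u(0)=u_0. \tag{HF}
\end{equation}
It is the gradient flow of $E(u)=\frac12\int|\nabla u|^2dx$. We work with the following solutions, which are of the kind produced by the approximation scheme of Y. Chen and M. Struwe \cite{CS}.

\begin{definition}
Let $T\in(0,\infty]$ and let $u_0:\R^n\to N$ have finite energy. An \emph{energy solution} on $[0,T)$ is a map $v:\R^n\times[0,T)\to N$ such that:
\begin{enumerate}
\item[1)] $\nabla v\in L^\infty_tL^2_x$, $\partial_tv\in L^2_tL^2_x$ and $v(t)=u_0+\int_0^t\partial_tv\,ds$;
\item[2)] $v$ solves (HF) in the sense of distributions;
\item[3)] $E(v(t))+\int_0^t\|\partial_tv\|_2^2\,ds\le E(u_0)$ for every $t\in[0,T)$.
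\end{enumerate}
\end{definition}

For $n=2$, A. Freire \cite{Fr} proved that weak solutions with nonincreasing energy are unique. Uniqueness is lost if the energy may jump upwards \cite{BDH,To}. For $n\ge3$, J.-M. Coron \cite{Co} showed that weak solutions are not unique, and M. Struwe \cite{St96} asked for a class in which they are. Further counterexamples are given in \cite{BCGS}, by P. Germain, T.-E. Ghoul and H. Miura \cite{GGM}, and recently by X. Li \cite{Li}. To our knowledge, whenever uniqueness is known to fail at the initial time under condition 3), the initial map is discontinuous.

The positive results are of two kinds. F. Lin and C. Wang \cite{LW} and T. Huang and C. Wang \cite{HW} prove that two solutions agree if \emph{both} satisfy a scale invariant condition, such as $\nabla u\in C_tL^n_x$ or Serrin's condition. The weak--strong uniqueness theorems of E. Dumas and F. Sueur \cite{DS} and of G. Di Fratta, M. Innerberger and D. Praetorius \cite{DIP}, written for the Landau--Lifshitz--Gilbert equation, ask only the energy inequality of one solution. However, they require the other solution to be regular up to $t=0$.

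Solutions which are smooth for $t>0$ exist for much rougher data. H. Koch and T. Lamm \cite{KL} constructed them for uniformly continuous maps, and C. Wang \cite{Wa} for maps with small mean oscillation. It is natural to ask whether the energy inequality still singles out this solution, at least when $u_0$ is continuous. We show that the answer is yes if $\nabla u_0$ is slightly better than square integrable, and no in general.

For $R\in(0,\infty]$ we set
\[
\omega(R)=\sup_B\frac1{|B|}\int_B|u_0-(u_0)_B|\,dx,
\]
where $B$ runs over the balls of radius at most $R$ and $(u_0)_B$ is the mean of $u_0$ on $B$. We write $u_0\in VMO$ if $\omega(0^+)=0$.

\begin{theorem}\label{T1}
There are $\varepsilon_0,c_0>0$, depending only on $n$ and $N$, with the following property. Let $u_0:\R^n\to N$ have finite energy and let $\omega(R_0)\le\varepsilon_0$ for some $R_0\in(0,\infty]$. Assume one of the two conditions:
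\begin{enumerate}
\item[(a)] $\nabla u_0\in L^p$ for some $p\in(2,\infty)$, and $\omega(0^+)<c_0\frac{p-2}{p-1}$;
\item[(b)] $\int_0^1\omega(R)\,\frac{dR}R<\infty$.
\end{enumerate}
Then (HF) has exactly one energy solution on $[0,R_0^2)$, and it is smooth for $t>0$.
\end{theorem}

Our main result is that one cannot take $p=2$ in (a), nor replace (b) by continuity. We write $e_3=(0,0,1)$.

\begin{theorem}\label{T2}
Let $n\ge3$, $N=S^2$ and $\eta>0$. There is a continuous map $u_0:\R^n\to S^2$, smooth except at the origin and equal to $e_3$ outside a ball, with
\[
\|u_0-e_3\|_\infty+\|\nabla u_0\|_2\le\eta,
\]
for which (HF) has two energy solutions $u$ and $v$ on $[0,\infty)$. The solution $u$ is smooth for $t>0$, the solution $v$ is smooth outside $\{0\}\times\R^{n-2}$, and $\|v(t_k)-u(t_k)\|_\infty\ge1$ along a sequence $t_k\to0$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} gives short time uniqueness for all $u_0\in VMO$ with $\nabla u_0\in L^2\cap L^p$, $p>2$. By Poincar\'e's inequality, this includes the critical case $\nabla u_0\in L^2\cap L^n$ for $n\ge3$, and uniqueness is global if $\|\nabla u_0\|_n$ is small. Condition (b) covers all H\"older continuous maps of finite energy. Theorem \ref{T2} extends at once to every target containing a totally geodesic round $2$-sphere.
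\end{remark}

\begin{remark}
The proof of Theorem \ref{T1} uses a relative energy, as in \cite{St99,DS}. It leads to a Gronwall inequality with coefficient $\varepsilon/t$, which we close by a polynomial rate of decay obtained by splitting the datum. This scheme comes from the work of J.-Y. Chemin \cite{Ch}, B.-Q. Dong and Z. Zhang \cite{DZ} and T. Barker \cite{Ba} on the Navier--Stokes equations. A Gronwall argument with the same coefficient appears in \cite{HW}.
\end{remark}

\begin{remark}
The idea behind Theorem \ref{T2} is the following. In $\R^3$, a dipole costs the energy $4\pi$ per unit length \cite{BCL}, and T. Rivi\`ere \cite{Ri} showed that it costs strictly less when it is inserted in a nonconstant map. We let dipoles grow while a small bump of $u_0$ is present, and let them collapse later. They give back more energy than they took, and the surplus pays for a larger family of dipoles at a later time. An infinite chain of such steps starts with no surplus at $t=0$.

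Weak flows with prescribed singularities were constructed earlier in \cite{BCGS,BDP,Pi}, and the barriers of Lemma \ref{L1} are variants of the one of K.-C. Chang, W.-Y. Ding and R. Ye \cite{CDY}. What is new here is the net gain of energy in one step, and the chain.
\end{remark}

\begin{remark}
As in \cite{DS,DIP}, condition 3) starts from $t=0$. We do not claim that $v$ has nonincreasing energy or that it satisfies Struwe's monotonicity formula. Uniqueness for continuous data under these stronger conditions is not decided here.
\end{remark}

Section 2 collects what we need about energy solutions and sets up a boundary control problem for corotational maps. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\section{Preliminaries}

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $v_t=\partial_tv$, $E_0=E(u_0)$ and $A_v=A(v)(\nabla v,\nabla v)$. The vector $A_v$ is normal to $N$ at $v$. For a real number $s$, we set $s^+=\max(s,0)$ and $s^-=\min(s,0)$. Unless we say otherwise, the constants $C$ depend only on $n$ and $N$.

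\subsection{Energy solutions}
The \emph{defect} of an energy solution $v$ is
\[
D_v(t)=E_0-E(v(t))-\int_0^t\|v_t\|_2^2\,ds\ge0 .
\]
Since $\|v(t)-u_0\|_2^2\le tE_0$ and $E(v(t))\le E_0$, we have $\nabla v(t)\to\nabla u_0$ in $L^2$ and $D_v(t)\to0$ as $t\to0$. By density, for almost every $t$,
\begin{equation}\label{weak}
\int\nabla v:\nabla\varphi=\int(A_v-v_t)\cdot\varphi\qquad\text{for all }\varphi\in H^1\cap L^\infty .
\end{equation}
Let $G\in C^1((0,T);H^1)$ be a matrix field. Then $\int\nabla v:G=\int\nabla u_0:G-\int(v-u_0)\cdot\dv G$. This function is therefore locally absolutely continuous on $(0,T)$, with
\begin{equation}\label{pair}
\frac d{dt}\int\nabla v:G=-\int v_t\cdot\dv G+\int\nabla v:G_t .
\end{equation}

\subsection{The regular solution}
With suprema over $0<t\le T$, $x\in\R^n$ and $0<R^2\le T$, set
\begin{align*}
\|f\|_{X_T}&=\sup\sqrt t\,\|\nabla f(t)\|_\infty+\sup\Big(R^{-n}\int_0^{R^2}\!\!\int_{B(x,R)}|\nabla f|^2\Big)^{1/2},\\
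\|g\|_{Y_T}&=\sup t\|g(t)\|_\infty+\sup R^{-n}\int_0^{R^2}\!\!\int_{B(x,R)}|g| ,
\end{align*}
and let $\mathbb Sg(t)=\int_0^te^{(t-s)\Delta}g(s)\,ds$. We use two linear estimates from \cite{Wa} (see also \cite{KT,KL}):
\begin{equation}\label{lin}
\|e^{t\Delta}u_0\|_{X_T}\le C\omega(\sqrt T),\qquad
\|\mathbb Sg\|_{L^\infty(\R^n\times(0,T))}+\|\mathbb Sg\|_{X_T}\le C\|g\|_{Y_T}.
\end{equation}
The next proposition is Wang's existence theorem, with the energy inequality added.

\begin{proposition}\label{Preg}
There is $\varepsilon_0\in(0,1]$ such that, if $E_0<\infty$ and $\omega(R_0)\le\varepsilon_0$, then (HF) has an energy solution $u$ on $[0,R_0^2)$ with $\nabla u,u_t\in C^1((0,R_0^2);H^k)$ for every $k$, and
\begin{equation}\label{reg}
\|u(t)-e^{t\Delta}u_0\|_\infty+\sqrt t\,\|\nabla u(t)\|_\infty+t\|u_t(t)\|_\infty\le C\omega(\sqrt t).
\end{equation}
\end{proposition}

\begin{proof}
The mollification of $u_0$ at scale $1/j\le R_0$ lies within $C\varepsilon_0$ of $N$. Let $u_0^j$ be its nearest point projection on $N$. Then $\nabla u_0^j$ belongs to every $H^k$, $\nabla u_0^j\to\nabla u_0$ in $L^2$, and the mean oscillation of $u_0^j$ is at most $C\omega$.

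The classical solution $u^j$ with datum $u_0^j$ satisfies the energy equality, and it exists as long as its gradient stays bounded. The function $t\mapsto\|u^j\|_{X_t}$ is continuous and tends to $0$ as $t\to0$. By \eqref{lin},
\[
\|u^j\|_{X_t}\le C\omega(\sqrt t)+C\|u^j\|_{X_t}^2 .
\]
For small $\varepsilon_0$, it follows that $u^j$ exists on $[0,R_0^2)$ and that $\|u^j\|_{X_t}\le C\omega(\sqrt t)$. Now \eqref{lin} and Schauder estimates on $[t/2,t]$ give \eqref{reg} for $u^j$. The usual $L^2$ estimates bound $\nabla u^j$ in every $H^k$, uniformly in $j$ and locally uniformly in $t>0$. A subsequence converges to a solution with the stated properties, and Fatou's lemma gives the energy inequality.
\end{proof}

\subsection{Corotational maps and a control problem}\label{Sctl}
Let $n\ge3$ and $m=n-2$. Write $x=(y,z)\in\R^2\times\R^m$, $r=|y|$ and $dV=r\,dr\,dz$. For the map
\begin{equation}\label{ans}
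v=\Big(\frac yr\sin h,\ \cos h\Big),\qquad h=h(r,z,t),
\end{equation}
we have $|v_t|=|h_t|$ and $E(v)=2\pi\mathcal E_0(h)$, where
\[
\mathcal E_\delta(h)=\frac12\int_{r>\delta}\Big(|\nabla h|^2+\frac{\sin^2h}{r^2}\Big)dV .
\]
In $\{r>0\}$, the flow (HF) becomes
\begin{equation}\label{heq}
h_t=h_{rr}+\frac{h_r}r+\Delta_zh-\frac{\sin2h}{2r^2}.
\end{equation}

A \emph{control} is a compactly supported Lipschitz function $\beta:\R^m\times[0,\infty)\to[0,1]$ with $\beta(\cdot,0)=0$. For $\delta>0$, we call $(P_{\delta,\beta})$ the problem of solving \eqref{heq} in $\{r>\delta\}$ with $h(0)=h_0$ and
\begin{equation}\label{bc}
rh_r=\sin h^--\beta\sin h^+\qquad\text{on }r=\delta .
\end{equation}
Our data $h_0$ will be smooth in $\{r>0\}$ with bounded support. Both nonlinearities are globally Lipschitz in $h$ and vanish at $h=0$. So there is a unique global solution, continuous with values in $H^1(dV)$, with $h_t\in L^2_{\rm loc}([0,\infty);L^2(dV))$. It is smooth in $\{r>\delta\}$.

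Put $q(z,t)=1-\cos h^+(\delta,z,t)\in[0,2]$. For any control $\beta'$, define the \emph{work}
\[
W_{\beta'}(t)=\int\beta'(z,t)\,q(z,t)\,dz-\int_0^t\!\!\int\beta'_t\,q\,dz\,ds .
\]
For a given solution $h$, it is linear in $\beta'$. On $r=\delta$ we have $-rh_rh_t=-\partial_t(1-\cos h^-)+\beta q_t$. Multiplying \eqref{heq} by $h_t$, we therefore get
\begin{equation}\label{en}
\mathcal E_\delta(h(t))+\int_0^t\!\!\int_{r>\delta}h_t^2\,dV\,ds\le\mathcal E_0(h_0)+\int\big(1-\cos h_0^-(\delta,z)\big)dz+W_\beta(t).
\end{equation}

It is convenient to use the unknown $\rho=r\tan(h/2)$; a function $\rho$ always stands for $h=2\arctan(\rho/r)$. A direct computation shows that the left side of \eqref{heq} minus its right side equals $\frac{2r}{r^2+\rho^2}\mathcal P\rho$, where
\begin{gather*}
\mathcal P\rho=\rho_t-\mathcal L\rho-\frac{2\rho}{r^2+\rho^2}\,\mathcal N(\rho),\\
\mathcal L\rho=\rho_{rr}-\frac{\rho_r}r+\Delta_z\rho,\qquad \mathcal N(\rho)=\frac{2\rho\rho_r}r-|\nabla\rho|^2 .
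\end{gather*}
Condition \eqref{bc} becomes $r\rho_r=2\rho^-+(1-\beta)\rho^+$. The problem is invariant under the scaling $\rho\mapsto\lambda^{-1}\rho(\lambda r,\lambda z,\lambda^2t)$, which replaces $\delta$ by $\delta/\lambda$.

We call $\rho$ a \emph{subsolution} if $\mathcal P\rho\le0$ and if $r\rho_r\ge2\rho^-+(1-\beta)\rho^+$ on $r=\delta$. A \emph{supersolution} satisfies the reverse inequalities. The comparison principle holds on every space-time cylinder in $\{r\ge\delta\}$, provided the functions are ordered on the part of the parabolic boundary which is not in $\{r=\delta\}$. To see this, test the equation for the difference of the angles with its positive part, and use the trace inequality and Gronwall's lemma.

For $\alpha>0$, the function $-\alpha r^2$ is a solution and the constant $1$ is a supersolution. Against these two barriers, the test function is dominated by $|h|$ and lies in $H^1(dV)$. So the argument applies on the whole domain and gives
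\begin{equation}\label{glob}
-\alpha r^2\le\rho_0\le1\quad\Longrightarrow\quad-\alpha r^2\le\rho\le1 .
\end{equation}

\section{Proof of Theorem \ref{T1}}

Let $u$ be the solution of Proposition \ref{Preg}, let $v$ be any energy solution on $[0,T)$ with $T\le R_0^2$, and put $w=v-u$. We set
\[
Z(t)=D_u(t)+D_v(t)+\frac12\|\nabla w(t)\|_2^2+\frac12\int_0^t\|w_t\|_2^2\,ds .
\]
Then $Z(0^+)=0$ and
\begin{equation}\label{wL2}
\|w(t)\|_2^2\le t\int_0^t\|w_t\|_2^2\,ds\le2tZ(t).
\end{equation}
The theorem follows from two estimates on $Z$.

\begin{proposition}\label{Pgr}
The function $Z$ is locally absolutely continuous on $(0,T)$, and $Z'\le C_*\,\omega(\sqrt t)\,Z/t$ with $C_*=C_*(n,N)$.
\end{proposition}

\begin{proposition}\label{Prate}
If $\nabla u_0\in L^p$ with $2<p<\infty$, then $Z(t)\le C(u_0)\,t^\sigma$, where $\sigma=\frac{p-2}{2(p-1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
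By Proposition \ref{Pgr}, for $0<s<t<T$,
\[
Z(t)\le Z(s)\exp\Big(C_*\int_s^t\omega(\sqrt\tau)\,\frac{d\tau}\tau\Big).
\]
In case (b), the exponential stays bounded as $s\to0$, while $Z(s)\to0$. In case (a), take $c_0=1/(2C_*)$. The exponential is then $O(s^{-\sigma'})$ for some $\sigma'<\sigma$, while $Z(s)=O(s^\sigma)$. In both cases $Z=0$, and $v=u$ by \eqref{wL2}.
\end{proof}

\subsection{Proof of Proposition \ref{Pgr}}
Expanding the squares, we find
\[
Z(t)=2E_0-I(t)-\frac12\int_0^t\|w_t\|_2^2\,ds,\qquad I(t)=\int\nabla u:\nabla v+2\int_0^t\!\!\int u_t\cdot v_t .
\]
By \eqref{pair} with $G=\nabla u$ and \eqref{weak} with $\varphi=u_t$,
\[
I'=\int A_u\cdot v_t+A_v\cdot u_t .
\]
Let $\Pi(p)$ be the orthogonal projection on the normal space of $N$ at $p$, and let $S=\Pi(v)-\Pi(u)$, so that $|S|\le C|w|$. Since $u_t$ and $v_t$ are tangent to $N$ at $u$ and $v$, we have $A_v\cdot u_t=A_v\cdot Su_t$ and $A_u\cdot v_t=-A_u\cdot Sv_t$. Hence
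\[
I'=\int(A_v-A_u)\cdot Su_t-A_u\cdot Sw_t .
\]
Moreover $|w|\le C$ and $|A_v-A_u|\le C(|\nabla w|^2+|\nabla u||\nabla w|+|\nabla u|^2|w|)$. We write $\omega=\omega(\sqrt t)\le1$ and use \eqref{reg} and \eqref{wL2}:
\begin{align*}
|I'|&\le C\omega\Big(\frac{\|\nabla w\|_2^2}t+\frac{\|w\|_2\|\nabla w\|_2}{t^{3/2}}+\frac{\|w\|_2^2}{t^2}+\frac{\|w\|_2\|w_t\|_2}t\Big)\\
&\le C_*\,\omega\,\frac Zt+\frac12\|w_t\|_2^2 .
\end{align*}
Since $Z'=-I'-\frac12\|w_t\|_2^2$, the proposition is proved. \qed

\subsection{Proof of Proposition \ref{Prate}}
For $M>0$, let $G_0=\nabla u_0\,1_{\{|\nabla u_0|\le M\}}$ and $G=e^{t\Delta}G_0$. For an energy solution $v$, put
\[
\Psi_v(t)=D_v(t)+\frac12\|\nabla v(t)-G(t)\|_2^2+\int_0^t\|v_t-\dv G\|_2^2\,ds .
\]
As $\|\dv G\|_2\le\|\nabla G\|_2$, the energy identity for the heat equation gives
\[
\Psi_v(t)\le E_0+\frac12\|G_0\|_2^2-I_G(t),\qquad I_G(t)=\int\nabla v:G+2\int_0^t\!\!\int v_t\cdot\dv G .
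\]
The field $\nabla v$ is curl free, so $\int\nabla v:\Delta G=\int\nabla v:\nabla\dv G$. Then \eqref{pair} and \eqref{weak} yield
\[
|I_G'|=\Big|\int A_v\cdot\dv G\Big|\le CE_0Mt^{-1/2}.
\]
Since $I_G(0^+)=\int\nabla u_0:G_0$, we obtain
\[
\Psi_v(t)\le\frac12\|\nabla u_0-G_0\|_2^2+CE_0M\sqrt t\le M^{2-p}\|\nabla u_0\|_p^p+CE_0M\sqrt t .
\]
The same bound holds for $\Psi_u$, and $Z\le2(\Psi_u+\Psi_v)$. It remains to choose $M=t^{-1/(2(p-1))}$. \qed

\section{Proof of Theorem \ref{T2}}

We use the notation of Section \ref{Sctl}; all balls are now balls of $\R^m$. Fix $\alpha\in(0,1/5]$ and a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We consider data $\rho_0$ which are smooth in $\{r>0\}$, vanish when $r\ge2$ or $|z|\ge2$, and satisfy
\begin{equation}\label{H1}
-\alpha r^2\le\rho_0\le1,\qquad \rho_0=-\alpha r^2\ \text{ for }\tfrac14\le r\le1,\ |z|\le1 .
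\end{equation}
We say that such a datum \emph{contains the tube} $(z_*,d,\varepsilon,\Lambda)$ if, for $r\le1$ and $|z-z_*|\le3d$,
\begin{equation}\label{H2}
\rho_0=r^2\Big(-\alpha+\frac\varepsilon\Lambda\,\chi\Big(\frac r\Lambda\Big)\chi\Big(\frac{|z-z_*|}d\Big)\Big).
\end{equation}

The proof rests on the next proposition, which describes one step of the chain. In an arbitrarily short time, a tube borrows the energy $C_0d^m$ and returns it with a surplus $\gamma d^m$. Here $C_0=2|B(0,1)|$.

\begin{proposition}\label{Pstep}
For each $\varepsilon\in(0,\alpha]$ there is $\gamma(\varepsilon)>0$ with the following property. Let $B(z_*,3d)\subset B(0,1/2)$ and $\tau>0$. One can find $\Lambda\in(0,d/2]$, times $0<t^-<t^*<t^+<\tau$, a ball $U$, a number $c>0$ and, for all small $\delta$, a control $\beta^\delta$ supported in $B(z_*,d)\times[t^-,t^+]$, such that the following holds. If $\rho_0$ contains the tube $(z_*,d,\varepsilon,\Lambda)$ and $\beta\ge\beta^\delta$ is any control, then the solution of $(P_{\delta,\beta})$ satisfies:
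\begin{enumerate}
\item[1)] $W_{\beta^\delta}(t)\le C_0d^m$ for all $t$, and $W_{\beta^\delta}(t)\le-\gamma(\varepsilon)d^m$ for $t\ge t^+$;
\item[2)] $\rho(r,z,t^*)\ge c$ for $\delta\le r\le c$ and $z\in U$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{The datum.} Since $\gamma>0$, there are an integer $k_0$ and a sequence $\varepsilon_k\in(0,\alpha]$, tending slowly to $0$, such that $\gamma(\varepsilon_k)\ge k^{-1/2}$ for $k\ge k_0$. Put
\[
d_k=k^{-2},\qquad z_k=\Big(6\sum_{j\ge k}d_j,0,\dots,0\Big).
\]
The closed balls $\bar B(z_k,3d_k)$ are disjoint. After increasing $k_0$, they lie in $B(0,1/2)$ for $k\ge k_0$, and
\begin{equation}\label{budget}
\sum_{j>k}j^{-1/2}d_j^m\ge k\,(2k)^{-1/2-2m}\ge C_0d_k^m\qquad(k\ge k_0).
\end{equation}
We apply Proposition \ref{Pstep} successively to $(\varepsilon_k,z_k,d_k)$, with $\tau=1$ for $k=k_0$ and $\tau=\min(t_{k-1}^-,1/k)$ for $k>k_0$. This gives $\Lambda_k$, $t_k^\pm$, $t_k^*$, $U_k$, $c_k$ and $\beta_k^\delta$, with $t_{k+1}^+<t_k^-$. Let $\rho_0=r^2f_0$, where
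\[
f_0=-\alpha\,\chi(r)\chi(|z|)+\sum_{k\ge k_0}\frac{\varepsilon_k}{\Lambda_k}\,\chi\Big(\frac r{\Lambda_k}\Big)\chi\Big(\frac{|z-z_k|}{d_k}\Big).
\]
As $2\Lambda_k\le d_k<1/4$, this datum satisfies \eqref{H1} and contains all the tubes $(z_k,d_k,\varepsilon_k,\Lambda_k)$.

The corresponding map $u_0$ is the inverse stereographic projection of $yf_0$. The terms of the sum have disjoint supports, which accumulate only at the origin. The $k$-th one contributes at most $2\varepsilon_k$ to $|yf_0|$, and at most $C\varepsilon_k/\Lambda_k$ to $|\nabla(yf_0)|$ on a set of volume $C\Lambda_k^2d_k^m$. Hence $u_0$ is continuous, it is smooth except at the origin, and
\[
\|u_0-e_3\|_\infty+\|\nabla u_0\|_2\le C\alpha .
\]
For small $\alpha$, Proposition \ref{Preg} with $R_0=\infty$ gives a global energy solution $u$, smooth for $t>0$, with $|u-e_3|\le C\alpha\le1$.

\emph{The second solution.} For $J\ge k_0$, choose $\delta=\delta_J\le1/J$ so small that $\beta_k^\delta$ is defined for $k_0\le k\le J$. Let $h^J$ be the solution of $(P_{\delta,\beta})$ with $\beta=\sum_{k=k_0}^J\beta_k^\delta$. This is a control, because the supports are disjoint.

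We have $W_\beta=\sum_kW_{\beta_k^\delta}$, and $W_{\beta_k^\delta}(t)=0$ for $t\le t_k^-$. Suppose that $t\in[t_k^-,t_k^+]$ for some $k\le J$. Then the steps $j>k$ are finished and the steps $j<k$ have not begun. By Proposition \ref{Pstep} and \eqref{budget},
\[
W_\beta(t)\le C_0d_k^m-\sum_{k<j\le J}j^{-1/2}d_j^m\le\sum_{j>J}j^{-1/2}d_j^m .
\]
At all other times $W_\beta(t)\le0$. The boundary integral in \eqref{en} is $O(\delta^2)$, by \eqref{H1}. Therefore, uniformly in $t$,
\[
\mathcal E_{\delta_J}(h^J(t))+\int_0^t\!\!\int_{r>\delta_J}(h^J_t)^2\,dV\,ds\le\mathcal E_0(h_0)+o(1)\qquad(J\to\infty).
\]

By \eqref{glob}, $|h^J|<\pi$. By interior estimates, a subsequence converges smoothly on compact subsets of $\{r>0,\ t\ge0\}$ to a solution $h$ of \eqref{heq} with datum $h_0$. Let $v$ be given by \eqref{ans}. Fatou's lemma gives the energy inequality for $v$ at every time.

The set $\{r=0\}$ has codimension two. So there are cutoffs $\phi_j(r)\in[0,1]$, vanishing near $r=0$, such that $\phi_j\to1$ pointwise and $\int|\phi_j'|^2r\,dr\to0$. Multiplying test functions by $\phi_j$, we see that the derivatives of $v$ on $\{r>0\}$ are its weak derivatives on the whole space, and that (HF) holds there in the sense of distributions. Thus $v$ is an energy solution.

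Finally, assertion 2) gives $\tan(h/2)\ge c_k/r$ for $t=t_k^*$, $z\in U_k$ and $0<r\le c_k$. So $v(t_k^*)\to-e_3$ as $r\to0$, uniformly on $U_k$, and $\|v(t_k^*)-u(t_k^*)\|_\infty\ge1$.
\end{proof}

\subsection{Proof of Proposition \ref{Pstep}}

We need two lemmas on barriers, which are proved in Section \ref{Slem}. The first one serves to create dipoles and to make them collapse. Set
\[
b(r)=r^2+r^3,\qquad\theta(s)=\tfrac12\min(s,1)^{2/3}.
\]

\begin{lemma}\label{L1}
Let $0<a\le1/20$ and let $Q=Q(z,t)\ge0$. In the region $r\le1$:
\begin{enumerate}
\item[1)] $Q+ab$ is a subsolution if $Q_t-\Delta Q\le a\theta(Q)$, $|\nabla Q|^2\le2aQ$, and $\beta=1$ wherever $Q>0$;
\item[2)] $Q-ab$ is a supersolution for every control if $Q_t-\Delta Q-|\nabla Q|^2\ge-a\theta(Q)$.
\end{enumerate}
\end{lemma}

The second one describes the advancing end of a dipole. Set $\ell=4m+1$ and
\begin{gather*}
\xi(t)=\ell+\frac{t-3}4,\qquad\zeta=\xi(t)-|z|,\qquad R=\sqrt{r^2+\zeta^2},\\
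H=R+\zeta=\frac{r^2}{R-\zeta},\qquad P=H+\frac{H^2}4+\frac{r^2}2 .
\end{gather*}

\begin{lemma}\label{L2}
Suppose that $\beta=1$ wherever $\zeta\ge0$. Then, for every $\kappa>0$, $\kappa P$ is a subsolution in the region $R\le1$, $|z|\ge4m$.
\end{lemma}

The proof has four steps. We fix $\varepsilon$, $z_*$, $d$ and $\tau$. The radius $\Lambda\le\frac12\min(d,\varepsilon)$ is chosen in the last step, and $\delta$ is small compared with $\Lambda$.

\subsubsection{First step: two bounds valid for every control}
For $\rho=r^2f$ we have
\[
r^{-2}\mathcal P\rho=f_t-f_{rr}-\frac{3f_r}r-\Delta_zf+\frac{2f}{1+r^2f^2}\big(2rff_r+r^2|\nabla f|^2\big).
\]
Suppose that $g(r,z)$, its first two derivatives and $g_r/r$ are bounded by a dimensional constant on a region where $r\le1$. Then there is $K=K(n)$ such that, for $0\le t\le1/K$,
\[
\mathcal P\big(r^2(g-Kt)\big)\le0\le\mathcal P\big(r^2(g+Kt)\big).
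\]
We use this twice.

Rescale by $\Lambda$ around any point of $\bar B(z_*,d/2)$, and consider the region $r\le1$, $|z|\le1$. By \eqref{H2} and \eqref{glob}, the rescaled $f$ is at least $\varepsilon/2$ at $t=0$, and at least $-1$ at all times. Take $g=(1+\varepsilon/2)\chi(2r)\chi(2|z|)-1$. It does not depend on $r$ for $r\le1/2$, so $r^2(g-Kt)$ satisfies the boundary inequality of a subsolution. By comparison, $f\ge\varepsilon/2-Kt$ for $r\le1/2$ and $z=0$. In the original variables, this gives
\begin{equation}\label{pos}
\rho\ge\frac\varepsilon{4\Lambda}\,r^2\qquad\text{for }r\le\frac\Lambda2,\quad|z-z_*|\le\frac d2,\quad t\le\frac{\varepsilon\Lambda^2}{4K}.
\end{equation}

Next consider, in the original variables, the region $1/4\le r\le1$, $|z|\le1$. Take $g=-\alpha+17(1-\psi)$, where $0\le\psi\le1$ is a fixed cutoff which vanishes on the boundary of the region and equals $1$ on $\{r=1/2,\ |z|\le1/2\}$. By \eqref{glob}, $f\le16$ in this region. By \eqref{H1} and comparison,
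\begin{equation}\label{neg}
\rho\le-\frac\alpha2\,r^2\qquad\text{for }r=\frac12,\quad|z|\le\frac12,\quad t\le\frac\alpha{2K}.
\end{equation}

\subsubsection{Second step: the gain in one cell}
Set
\[
\nu=\min\Big(\frac12,\sqrt{\frac\varepsilon{16K}}\Big),\qquad a=\frac{\varepsilon\nu}{12},\qquad\lambda=\nu\Lambda .
\]
A \emph{cell} is a ball of radius $(\ell+1)\lambda$ contained in $B(z_*,d/2)$. In this step we rescale by $\lambda$ around the center of a cell, and we assume that the rescaled $\delta$ is at most $1/8$. By \eqref{pos},
\begin{equation}\label{pos2}
\rho\ge3ar^2\qquad\text{for }r\le1,\quad|z|\le\ell+1,\quad t\le4 .
\end{equation}

Let $\Theta(s)=\min(1,(1+s)^+)$, and let $\bar\xi(t)$ be the point of $[\ell,\ell+1/4]$ nearest to $\xi(t)$. Define
\[
\beta_0(z,t)=\Theta(2t-2)\,\Theta\Big(\frac{\bar\xi(t)-|z|}\delta\Big).
\]
This function is nondecreasing in $t$. It vanishes for $t\le1/2$ and for $|z|\ge\ell+1/2$, and it equals $1$ for $t\ge1$, $|z|\le\bar\xi(t)$. We assume that $\beta\ge\beta_0$ for $t\le4$.

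We first create a dipole. For $1\le t\le4$, the function $Y=(t-1)^3\big((\ell^2-|z|^2)^+\big)^6$ satisfies
\[
|Y_t|+|\Delta Y|\le CY^{2/3},\qquad|\nabla Y|^2\le CY .
\]
So there is $\mu=\mu(a,n)>0$ such that $Q=\mu Y$ is at most $a$ and satisfies the conditions of Lemma \ref{L1}, 1). We have $Q+ab\le3ar^2$ when $t=1$, when $|z|=\ell+1$ and when $r=1$. By \eqref{pos2} and comparison,
\begin{equation}\label{dip}
\rho\ge\mu Y+ab\qquad\text{for }r\le1,\quad|z|\le\ell+1,\quad1\le t\le4 .
\end{equation}

We now move its end. Consider the cylinder
\[
\mathcal C=\Big\{\delta\le r\le\frac12,\ \ \ell-\frac12\le|z|\le\ell+\frac12,\ \ 2\le t\le4\Big\}.
\]
In $\mathcal C$ we have $|\zeta|\le3/4$, $R<1$ and $\xi\le\bar\xi$, so Lemma \ref{L2} applies. At each point of its parabolic boundary outside $\{r=\delta\}$, we have $r=1/2$, or $|z|\le\ell-1/8$, or $\zeta\le-1/8$. In the first two cases, $P\le4$ and $\mu Y+ab$ is bounded below by a positive constant depending on $a$ and $n$. In the third case, $H\le4r^2$, so $P\le Cr^2$, while $ab\ge ar^2$. By \eqref{dip}, there is $\kappa=\kappa(a,n)\in(0,1]$ such that $\kappa P\le\rho$ at all these points. Hence $\rho\ge\kappa P$ in $\mathcal C$.

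For $3<t<4$ we have $\partial_t\beta_0=\frac1{4\delta}1_{\{-\delta<\zeta<0\}}$. When $r=\delta$ and $-\delta<\zeta<0$, we have $P\ge H\ge\delta/3$. Thus $\tan(h/2)\ge\kappa/3$ and $q\ge\kappa^2/9$ there. The shell $\{-\delta<\zeta<0\}\subset\R^m$ has volume at least $c(n)\delta$. Therefore
\begin{equation}\label{gain}
\int_0^4\!\!\int\partial_t\beta_0\;q\,dz\,dt\ge\gamma_0:=\frac{c(n)\kappa^2}{36}.
\end{equation}
The number $\gamma_0$ depends only on $\varepsilon$ and $n$. In particular it does not depend on $\delta$, $\Lambda$ or $d$.

\subsubsection{Third step: the collapse}
We return to the original variables. Put $a'=\alpha/4$ and
\[
T_*=\frac{12\,(4\Lambda)^{1/3}}{a'},\qquad Q_1(t)=\Big(\frac{a'}{12}\,(T_*-t)^+\Big)^3 .
\]
Then $Q_1(0)=4\Lambda\le1$ and $Q_1'=-\frac{a'}2\theta(Q_1)$.

To localize in $z$, let $\phi(s)=2(s^+/d)^7$. Near $s=0$, $\phi''$ is of order $s^5$ and $\theta(\phi)$ is of order $s^{14/3}$. So there is $s_0>0$ with $\phi''\le\frac{a'}2\theta(\phi)$ on $[0,s_0]$. For $s\ge s_0$ we have $\phi''\le6\phi'/s_0$. Set
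\[
V=\frac6{s_0}+\frac{m-1}d+\phi'(2d),\qquad Q_2(z,t)=\phi\big(|z-z_*|-2d+Vt\big).
\]
The number $V$ does not depend on $\Lambda$. For $t\le d/V$ and $|z-z_*|\le3d$, the argument of $\phi$ is at most $2d$, and $Q_2=0$ if $|z-z_*|\le d$. Hence, in this region,
\[
\partial_tQ_2-\Delta Q_2-|\nabla Q_2|^2\ge\Big(V-\frac{m-1}d-\phi'\Big)\phi'-\phi''\ge-\frac{a'}2\,\theta(Q_2).
\]
Since $\theta$ is nondecreasing, Lemma \ref{L1}, 2) shows that $\bar\rho=Q_1+Q_2-a'b$ is a supersolution.

Assume that $2T_*\le\min(d/V,\alpha/(2K))$. We compare $\rho$ with $\bar\rho$ for $r\le1/2$, $|z-z_*|\le3d$ and $t\le2T_*$, noting that $a'b\le\alpha r^2/2$.
\begin{itemize}
\item At $t=0$, \eqref{H2} gives $\rho_0\le4\Lambda-\alpha r^2\le\bar\rho$.
\item On $r=1/2$, \eqref{neg} gives $\rho\le\bar\rho$.
\item On $|z-z_*|=3d$, we have $Q_2\ge2$, so $\bar\rho\ge1\ge\rho$.
\end{itemize}
Thus $\rho\le\bar\rho$. For $t\ge T_*$ and $|z-z_*|\le d$ we have $\bar\rho<0$. So, for every control,
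\begin{equation}\label{coll}
q(z,t)=0\qquad\text{for }|z-z_*|\le d,\quad T_*\le t\le2T_* .
\end{equation}

\subsubsection{Fourth step: conclusion}
We choose $\Lambda$ so small that the conditions above hold, that $4\lambda^2\le T_*$ and $2T_*<\tau$, and that there are at least $c'(n)(d/\lambda)^m$ disjoint cells. Let $z^i$ be their centers. Let $\eta_*(t)$ be equal to $1$ on $[0,T_*]$, affine on $[T_*,2T_*]$, and equal to $0$ afterwards. For $\delta\le\lambda/8$, set
\[
\beta^\delta(z,t)=\eta_*(t)\sum_i\beta_0\Big(\frac{z-z^i}\lambda,\frac t{\lambda^2}\Big),
\]
where $\beta_0$ is defined with $\delta/\lambda$ in place of $\delta$. Put $t^-=\lambda^2/2$, $t^*=2\lambda^2$ and $t^+=2T_*$.

Let $\beta\ge\beta^\delta$. The second step then applies to every cell. On $[0,T_*]$ we have $\partial_t\beta^\delta\ge0$, and after $T_*$ we have $q\,\partial_t\beta^\delta=0$ by \eqref{coll}. Hence, for all $t$,
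\[
W_{\beta^\delta}(t)\le\int\beta^\delta q\,dz\le2|B(z_*,d)|=C_0d^m .
\]
For $t\ge t^+$ we have $\beta^\delta(\cdot,t)=0$. By \eqref{gain}, each cell contributes at most $-\gamma_0\lambda^m$ to the work. So $W_{\beta^\delta}(t)\le-c'(n)\gamma_0d^m$, which proves 1) with $\gamma(\varepsilon)=c'(n)\gamma_0$. Assertion 2) follows from \eqref{dip} at the rescaled time $2$, with $U=B(z^1,\lambda)$. \qed

\subsection{Proof of the two lemmas}\label{Slem}

\begin{proof}[Proof of Lemma \ref{L1}]
We first note that
\begin{equation}\label{el}
r+\frac{Q^2}{r^2+Q^2}\ge\theta(Q).
\end{equation}
Indeed, let $s=\min(Q,1)$. Either $r\ge s^{2/3}$, or the fraction is at least $s^2/(s^{4/3}+s^2)\ge s^{2/3}/2$. Next, for $\rho=Q\pm ab$, we compute
\[
\mathcal L\rho=\Delta Q\pm3ar,\qquad\mathcal N(\rho)=\pm2aQ(2+3r)-a^2r^3(2+3r)-|\nabla Q|^2 .
\]

1) Here $\mathcal N(\rho)\ge2aQ-5a^2r^3$. We also have $\rho\ge Q$, $r^2+\rho^2\le2(r^2+Q^2)$ and $2r\rho\le r^2+\rho^2$. By \eqref{el},
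\[
\mathcal P\rho\le Q_t-\Delta Q-3ar+5a^2r^2-\frac{2aQ^2}{r^2+Q^2}\le Q_t-\Delta Q-a\theta(Q)\le0 .
\]
On the boundary, $(1-\beta)Q=0$, so $r\rho_r\ge2ab\ge(1-\beta)\rho$.

2) Suppose first that $Q\ge2ab$. Then $Q/2\le\rho\le Q$ and $-\mathcal N(\rho)\ge4aQ$. By \eqref{el},
\[
\mathcal P\rho\ge Q_t-\Delta Q+3ar+\frac{4aQ^2}{r^2+Q^2}\ge Q_t-\Delta Q+a\theta(Q)\ge0 .
\]
Suppose now that $Q<2ab$. Then $|\rho|\le2ar^2$ and $Q\le4ar^2$. It follows that
\[
\frac{2|\rho|}{r^2+\rho^2}\le4a,\qquad|\mathcal N(\rho)|\le45a^2r^2+|\nabla Q|^2,\qquad\theta(Q)\le r .
\]
Since $180a^2\le1$ and $4a\le1$, we get
\[
\mathcal P\rho\ge Q_t-\Delta Q-|\nabla Q|^2+2ar\ge0 .
\]
On the boundary, $\rho^-\ge-ab$, so $r\rho_r\le-2ab\le2\rho^-+(1-\beta)\rho^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Write $P=F(H)+r^2/2$ with $F(H)=H+H^2/4$. In the variables $(r,\zeta)$ we have $r^2=2RH-H^2$ and
\[
H_r=\frac rR,\qquad H_\zeta=\frac HR,\qquad H_r^2+H_\zeta^2=\frac{2H}R,\qquad H_{rr}-\frac{H_r}r+H_{\zeta\zeta}=0 .
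\]
For $R\le1$ we have $1\le F'(H)\le2$. Since $|z|\ge4m$,
\[
P_t-\mathcal LP=\frac HR\Big[\Big(\frac14+\frac{m-1}{|z|}\Big)F'-1\Big]\le0 .
\]
Using $F-HF'=-H^2/4$, we also find
\[
\mathcal N(P)=\frac{2F'}R\,(F-HF')+2F-\frac{r^2F'}R=\frac{H^2}{2R}\,(F'-R)\ge0 .
\]
As $P>0$ and $\mathcal N(\kappa P)=\kappa^2\mathcal N(P)$, this gives $\mathcal P(\kappa P)\le0$ for every $\kappa>0$. Finally,
\[
rP_r=\Big(1-\frac\zeta R\Big)HF'+r^2\ge\Big(1-\frac\zeta R\Big)P .
\]
The right side is at least $P$ when $\zeta\le0$. It is nonnegative when $\zeta\ge0$, and there $\beta=1$. In both cases $rP_r\ge(1-\beta)P$.
\end{proof}

\end{document}
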